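\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor={blue}]{hyperref}

\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\w}[1]{\mathtt{#1}}
\newcommand{\etal}{{\em et al.}}

\title{A Short Proof of the Near-Optimal Bounds on Induced Universal Graphs
for Bounded Degree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An induced universal graph for a family of graphs has each member of the family
as an induced subgraph. For the $n$-vertex graphs of maximum degree at most
$D\le n/2$, Abrahamsen, Alstrup, Holm, Knudsen, and St\"ockel [arXiv 2016, ICALP
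2017] show that the least number of vertices is
$\binom{\floor{n/2}}{\floor{D/2}}2^{\pm O(\sqrt{D\log n}\,\log(n/D))}$.
Rotbart [arXiv 2026] reduces the error to $n^{\pm O(1)}$, using Suen's
correlation inequality for the upper bound and quoting the asymptotic enumeration
of regular graphs for the lower bound.

We give a short elementary proof of the theorem in this sharper form, with one
argument for all $D$. The upper bound follows from the Cauchy--Schwarz inequality
and the binomial theorem, and the lower bound from the pigeonhole principle. No
tail bound, correlation inequality, or asymptotic enumeration is used.

We also include short proofs of the explicit bounds of Abrahamsen \etal, namely
$2^{k+1}n^k/(k-1)!$ with $k=\ceil{D/2}$, and $2n-1$ for $D=2$.
\end{abstract}

\section{Introduction}
A graph $U$ is an \emph{induced universal graph} for a family $\F$ when each
member of $\F$ is isomorphic to an induced subgraph of $U$. We write $g_v(\F)$ for
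the least number of vertices in such a graph, and $\G_D$ for the family of graphs
with $n$ vertices and maximum degree at most $D$. Our subject is the following
theorem of Abrahamsen, Alstrup, Holm, Knudsen, and St\"ockel.

\begin{theorem}[\cite{AAHKS}]\label{thm:main}
Let $1\le D<n$ and $k=\ceil{D/2}$. Then
\begin{equation}
 \Omega\!\left(\Big(\frac{n}{2eD}\Big)^{D/2}\right)\le g_v(\G_D)\le
 2^{k+1}\frac{n^k}{(k-1)!}\,, \tag{A}
\end{equation}
and if $n\ge 2D$, then
\begin{equation}
 g_v(\G_D)=\binom{\floor{n/2}}{\floor{D/2}}\cdot
 2^{\pm O\left(\sqrt{D\log n}\,\log(n/D)\right)}. \tag{B}
\end{equation}
\end{theorem}

\subsection{Overview of new and existing proofs}
Our main contribution is a simpler proof of (B). It gives the stronger statement
that for all $1\le D\le n/2$,
\begin{equation}\label{eq:sharp}
 \frac{1}{2e(D+1)}\binom{\floor{n/2}}{\floor{D/2}}\le g_v(\G_D)\le
 n^5\binom{\floor{n/2}}{\ceil{D/2}}.
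\end{equation}
Table~\ref{tab:overview} compares it with the earlier proofs. We prove (A) as well,
so that all of Theorem~\ref{thm:main} is covered.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\small\centering
\makebox[0pt][c]{
\begin{tabular}{|c|c|l|c|}
\hline
\bf Bound & \bf Error factor & \bf Main tools & \bf Source\\ \hline
Upper & $2^{O(L)}$ & Chernoff bound without replacement; (A) for small $D$ & \cite{AAHKS}\\
Upper & $n^{O(1)}$ & Suen's inequality; case analysis of overlaps & \cite{Rotbart}\\
Upper & $n^{O(1)}$ & Cauchy--Schwarz & here\\ \hline
Lower & $2^{O(L)}$ & Chernoff bounds; counting matchings for small $D$ & \cite{AAHKS}\\
Lower & $n^{O(1)}$ & Enumeration of regular graphs \cite{LW,MW90,MW91} & \cite{ICALP,Rotbart}\\
Lower & $O(D)$ & Pigeonhole on degree sequences & here\\ \hline
\end{tabular}}
\smallskip
\caption{Proofs of (B), with $L=\sqrt{D\log n}\,\log(n/D)$.}
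\label{tab:overview}
\end{table}

\subsection{Maximum degree $D$ and maximum degree $2$}
{\bf The randomized upper bound.}
Abrahamsen \etal~\cite{AAHKS} put the vertices in a random cyclic order and make
each of them responsible for half of the circle. Their error term pays for the
unevenness of this division. The conference version~\cite{ICALP} lowers its
exponent to $O(\sqrt{D\log D}\log(n/D))$.

The work closest to ours is that of Rotbart~\cite{Rotbart}, who shows that a single
random graph of density $D/n$ is induced universal. This requires an exponentially
small failure probability for each $G\in\G_D$. He obtains it from Janson's form of
Suen's inequality, after estimating all the ways in which two embeddings can overlap.

We also use a random graph, and inequality~\eqref{eq:density} below is a variant
of~\cite[Lemma~3.1(b)]{Rotbart}. Two changes remove the rest of the work. First,
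each vertex of $G$ gets its own set of possible images. The overlap of two
embeddings is then just a subset of $V[G]$, and the sum over all overlaps is a
binomial expansion. Second, we only ask for success probability $1/3$, since a
disjoint union of $n^2$ independent attempts then contains every $G$. Both devices
are standard, and what we add is the observation that together they suffice. They
have a cost: our power of $n$ is larger than Rotbart's, and, as in his proof but
unlike in~\cite{AAHKS}, the universal graph is not explicit.

\smallskip\noindent
{\bf The lower bounds.}
As in all work since Moon~\cite{Moon}, we count labeled graphs. One lemma replaces
the two counting arguments of~\cite{AAHKS}. It rests on the fact that, for a given
number of edges, the most common degree sequences are the most even ones. This
fact is known, see Isaev \etal~\cite[Section~2.3]{Isaev} and the related work of
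Berger~\cite{Berger}. We include its proof.

\smallskip\noindent
{\bf The explicit upper bounds.}
In~\cite{AAHKS} the upper bound in (A) is built on an induced universal graph for
$\G_2$ with $2n-1$ vertices, which settled a conjecture of Esperet
\etal~\cite{ELO}. Our proof of (A) does not need that graph, but we claim no new
idea for it. It combines the balanced orientation used by Adjiashvili and
Rotbart~\cite{AR}, the usual proof of Petersen's $2$-factor theorem (the theorem
was applied to this problem by Butler~\cite{Butler}), and an embedding in a power
of a path, as in~\cite{AC,AN}. The resulting bound $O(n^k/(k-1)!)$ is already
in~\cite{ICALP}, to our recollection with essentially this construction.
In Section~\ref{sec:two} we give a shorter verification of the $(2n-1)$-vertex
graph of~\cite{AAHKS} itself. We do not treat their further results on special
families of paths and cycles.

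\subsection{Related results}
For constant $D\ge2$ we have $g_v(\G_D)=\Theta(n^{D/2})$, by Butler~\cite{Butler}
and Alon and Nenadov~\cite{AN}. Random graphs were used as induced universal
graphs for the family of all $n$-vertex graphs by Bollob\'as and
Thomason~\cite{BT}, and they are part of Alon's asymptotically optimal
construction~\cite{Alon}. By the correspondence of Kannan, Naor, and
Rudich~\cite{KNR}, \eqref{eq:sharp} determines the optimal length of adjacency
labels for $\G_D$ to within $O(\log n)$ bits.

\subsection{Preliminaries}
We write $[n]=\{0,\ldots,n-1\}$, and logarithms are binary. The path and the cycle
on $\ell$ vertices are $P_\ell$ and $C_\ell$. An \emph{embedding} of $G$ in $U$ is
an injection $V[G]\to V[U]$ that preserves both adjacency and non-adjacency.

We use the inequalities $(a/b)^b\le\binom ab\le(ea/b)^b$, and Cauchy--Schwarz in
the form $\Pr(X>0)\ge\E(X)^2/\E(X^2)$ for a random variable $X\ge0$ with positive
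mean. Theorem~\ref{thm:det} also uses Hall's theorem~\cite{Hall}: finitely many
sets have distinct representatives if, for every $t$, any $t$ of them together
contain at least $t$ elements.

\section{General $D$}
In this section we prove two upper bounds and one counting lemma. The three proofs
are independent of each other. Theorem~\ref{thm:rand} and
Corollary~\ref{cor:lower} make up~\eqref{eq:sharp}, and Theorem~\ref{thm:main} is
read off at the end. Throughout, $k=\ceil{D/2}$.

\subsection{Upper bounds on $g_v(\G_D)$}
We begin with the explicit bound. Each vertex lists half of its neighbours, and a
suitable numbering lets us replace one entry of each list by two bits.

\begin{theorem}\label{thm:det}
For $1\le D<n$,
\[
 g_v(\G_D)\le 4n\sum_{j=0}^{k-1}\binom nj\le
 \min\{8,2^{k+1}\}\cdot\frac{n^k}{(k-1)!}.
\]
\end{theorem}
\begin{proof}
The vertices of $U$ are the pairs $(x,A)$ with $x\in[n]$, $A\subseteq[n]$, and
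$\abs{A\setminus\{x+1,x+2\}}<k$. Distinct vertices $(x,A)$ and $(y,B)$ are adjacent
when $y\in A$ or $x\in B$. There are at most $4n\sum_{j<k}\binom nj$ vertices. The
sum is $1$ if $k=1$, and it is always at most
$\sum_{j<k}n^j/j!\le 2n^{k-1}/(k-1)!$, since $k\le n/2$.

Let $G\in\G_D$. Pair up the edges at each vertex, leaving at most one unpaired.
The pairs link the edges into open and closed trails. Orient each trail
consistently, so that all in-degrees and out-degrees are at most $k$. Any $t$
vertices of out-degree $k$ send out $kt$ arcs, which have at least $t$ heads. By
Hall's theorem we can pick one outgoing arc at every vertex of out-degree $k$ so
that the heads are distinct. The picked arcs form a spanning subgraph $H$ whose
components are paths and cycles, and every vertex has fewer than $k$ outgoing arcs
outside $H$.

Number the vertices by $[n]$, one component of $H$ after another, listing a path or
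cycle $v_1v_2\cdots v_\ell$ in the order $v_1,v_\ell,v_2,v_{\ell-1},\ldots$.
Neighbours in $H$ then differ by at most $2$. Let $A_x$ consist of the larger
neighbours of $x$ in $H$ and the out-neighbours of $x$ along arcs outside $H$.
Then $x\mapsto(x,A_x)$ embeds $G$ in $U$. \qed
\end{proof}

For the randomized bound we do not divide the edges among the vertices at all. We
only use that any $s$ vertices span at most $ks$ edges and at most $\floor{n/2}s$
pairs. Hence the probability of seeing a given part of $G$ in a given place is at
least about $\binom{\floor{n/2}}{k}^{-1}$ per vertex, and we give each vertex enough
possible images to make up for this.

\begin{theorem}\label{thm:rand}
For $1\le D\le n/2$,
\[
 g_v(\G_D)\le n^5\binom{\floor{n/2}}{k}.
\]
\end{theorem}
\begin{proof}
Put $h=\floor{n/2}$, $m=n^2\binom hk$, $p=\frac{k}{h+1}\le\frac12$, and
$q=p^k(1-p)^{h-k}$. The $h+1\le n$ terms $\binom hjp^j(1-p)^{h-j}$ sum to $1$.
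Term $j$ is $\frac{(h+1-j)k}{j(h+1-k)}$ times term $j-1$, so term $k$ is a largest
one. Thus $\binom hk q\ge 1/n$, that is, $mq\ge n$.

Let $R$ be the random graph on $[n]\times[m]$ in which each edge is present
independently with probability $p$. Fix $G\in\G_D$ with vertex set $[n]$. Call a
function $f\colon[n]\to[m]$ \emph{good} if $v\mapsto(v,f(v))$ embeds $G$ in $R$, and
let $X$ be the number of good functions. If $S\subseteq[n]$ spans $e(S)$ edges of
$G$, then a given $f$ is correct on all pairs inside $S$ with probability
\begin{equation}\label{eq:density}
 \pi(S)=\Big(\frac{p}{1-p}\Big)^{e(S)}(1-p)^{\binom{\abs S}{2}}\ \ge\ q^{\abs S},
\end{equation}
where we used $e(S)\le k\abs S$, $\binom{\abs S}2\le h\abs S$, and $p\le\frac12$.
In particular $\E(X)=m^n\pi([n])$.

At most $m^{2n-\abs S}$ ordered pairs of functions agree exactly on $S$. Two such
functions make the same demands on the pairs inside $S$, and all their other
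demands concern different pairs of vertices of $R$. So both are good with
probability $\pi([n])^2/\pi(S)$, and
\[
 \frac{\E(X^2)}{\E(X)^2}\le\sum_{S\subseteq[n]}\frac{1}{m^{\abs S}\pi(S)}
 \le\sum_{S\subseteq[n]}n^{-\abs S}=\Big(1+\frac1n\Big)^n<3 .
\]
By Cauchy--Schwarz, $G$ embeds in $R$ with probability more than $1/3$.

Let $U$ be the disjoint union of $n^2$ independent samples of $R$. It has
$n^3m=n^5\binom hk$ vertices. There are fewer than $2^{n^2/2}$ graphs on $[n]$, so
the probability that some $G\in\G_D$ does not embed in $U$ is at most
$2^{n^2/2}(2/3)^{n^2}=(8/9)^{n^2/2}<1$. \qed
\end{proof}

\subsection{Lower bounds on $g_v(\G_D)$}
Graphs of average degree at most $D$ are easy to count. The next lemma shows that
passing to maximum degree $D$ costs only a factor $O(D)$ per vertex. We write
$N=\binom n2$.

\begin{lemma}\label{lem:count}
Let $1\le D<n$, and let $0\le M\le nD/2$ be an integer. At least
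$\binom NM/(e(D+1))^n$ graphs on $[n]$ have maximum degree at most $D$.
\end{lemma}
\begin{proof}
Sort the $\binom NM$ graphs on $[n]$ with $M$ edges into classes by their degree
sequence $(d_0,\ldots,d_{n-1})$. The degrees sum to at most $nD$, so there are at
most $\binom{nD+n}{n}\le(e(D+1))^n$ classes. It suffices to show that in a largest
class all degrees are at most $D$.

Suppose instead that $d_u>D$. Then $d_v<D$ for some $v$. For a graph on $[n]$, let
$Z$ be the set of vertices other than $u,v$ that are adjacent to exactly one of
$u,v$. The \emph{trace} of the graph consists of $Z$ and of all edges that do not
join $Z$ to $\{u,v\}$. A graph with a given trace is specified by choosing which
vertices of $Z$ are joined to $v$.

Take a graph in our class, with $s$ vertices of $Z$ joined to $u$ and $t$ joined to
$v$, so that $s-t=d_u-d_v\ge2$. The class has $\binom{s+t}{t}$ graphs with this
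trace. The class in which $d_u,d_v$ are replaced by $d_u-1,d_v+1$ has
$\binom{s+t}{t+1}>\binom{s+t}{t}$ of them. Summing over traces shows that the latter
class is larger, a contradiction. \qed
\end{proof}

Two choices of $M$ now give the two lower bounds.

\begin{corollary}\label{cor:lower}
For $1\le D<n$ we have $g_v(\G_D)=\Omega\big((n/D)^{D/2}/D\big)$. If $n\ge2D$, then
also
\[
 g_v(\G_D)\ge\frac{1}{2e(D+1)}\binom{\floor{n/2}}{\floor{D/2}} .
\]
\end{corollary}
\begin{proof}
A graph on $[n]$ can be recovered from an embedding of it in a universal graph, so
$\G_D$ has at most $g_v(\G_D)^n$ members on $[n]$. By Lemma~\ref{lem:count},
\[
 g_v(\G_D)\ge\frac{1}{e(D+1)}\binom NM^{1/n}.
\]
For the first bound take $M=\floor{nD/2}$. Then
$\binom NM\ge(N/M)^M\ge\big(\frac{n-1}{D}\big)^{(nD-1)/2}$. The $n$th root of this is
$\Omega((n/D)^{D/2})$, because $(1-1/n)^D\ge1/e$ and $n^{1/n}\le2$.

For the second take $a=\floor{(n-1)/2}$, $b=\floor{D/2}$, and $M=nb$. Since
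$N\ge na$, we can choose $b$ edges from each of $n$ disjoint sets of $a$ pairs, and so
$\binom NM\ge\binom ab^n$. Finally $\binom ab\ge\frac12\binom{\floor{n/2}}{b}$, as
$b\le n/4$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Part (A) follows from Theorem~\ref{thm:det} and Corollary~\ref{cor:lower}, since
$D\le(2e)^{D/2}$. For (B), Theorem~\ref{thm:rand} and Corollary~\ref{cor:lower} give
$g_v(\G_D)=\binom{\floor{n/2}}{\floor{D/2}}2^{\pm O(\log n)}$, because
$\binom{\floor{n/2}}{k}\le n\binom{\floor{n/2}}{\floor{D/2}}$. As $\log(n/D)\ge1$,
\[
 \log n=\log D+\log(n/D)\le(1+\log D)\log(n/D)\le2\sqrt D\,\log(n/D),
\]
so this error is within the one stated in (B). \qed
\end{proof}

\section{Maximum degree $2$ upper bound}\label{sec:two}
Nothing above depends on this section. We rename the vertices $2i$ and $2i-1$ of
the graph from~\cite{AAHKS} as $a_i$ and $b_i$. Each embedding can then be written
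down as a single word, and no induction is needed.

\begin{definition}
Let $W_n$ have vertices $a_i,b_i$ for $i\in[n]$, with edges $a_ia_j$ for
$\abs{i-j}=2$ and $a_ib_j$ for $\abs{i-j}\le1$. Let $U_n$ be obtained from $W_n$ by
deleting the vertex $b_0$ and, if $n\ge2$, all edges at $a_1$.
\end{definition}

\begin{theorem}[\cite{AAHKS}]
Every $G\in\G_2$ embeds in $U_n$. Hence $g_v(\G_2)\le2n-1$.
\end{theorem}
\begin{proof}
We may assume $n\ge2$. A word of length $n$ selects vertices of $W_n$: the letters
$\w o,\w a,\w b,\w c$ in position $i\in[n]$ select nothing, $a_i$, $b_i$, and both,
respectively. Concatenate the following words for the components of $G$, in the
order of the rows. The total length is $n$.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l@{\qquad}l}
\hline
each $C_3$ & $\w{aba}$\\
each $P_2$ & $\w{ab}$ and $\w{ba}$ in turn, starting with $\w{ab}$\\
each $P_\ell$, $\ell\ge3$ & $\w{ob}\,\w a^{\ell-3}\,\w c$\\
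each $C_\ell$, $\ell\ge4$ & $\w{ooc}\,\w a^{\ell-4}\,\w c$\\
the $r$ isolated vertices, if $r\ge1$ & $\w o\,\w b^{r-1}$\\ \hline
\end{tabular}
\end{center}

The words for $C_3$, $P_2$, and $P_3$ clearly induce these graphs. For $\ell\ge4$,
the $\ell-2$ consecutive $a$-vertices induce two paths, one for each parity. The
last $b$-vertex joins them into one path whose ends are the first two $a$-vertices.
The other $b$-vertex is adjacent to just one of these ends in the word for
$P_\ell$, and to just these two ends in the word for $C_\ell$. The last row induces
$r-1$ isolated vertices.

If a word starts at position $i$, the edges of $W_n$ crossing the junction before it
are $a_{i-2}a_i$, $a_{i-1}a_{i+1}$, $a_{i-1}b_i$, and $b_{i-1}a_i$. None of them has
both ends selected at a junction $\w{ba}|\w{ab}$ or $\w{ab}|\w{ba}$. Every other
junction is followed by $\w{oo}$, $\w{ob}$, or a final $\w o$, so there none of
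$a_i,b_i,a_{i+1}$ is selected. Hence no edge joins two different words.

The whole word begins with $\w{ab}$, $\w{ob}$, or $\w{oo}$. It therefore selects
neither $b_0$ nor $a_1$, and induces the same graph in $U_n$ as in $W_n$. If $r\ge1$,
we take $a_1$ as the last isolated vertex. \qed
\end{proof}

\end{document}
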